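\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} \emph{#2.}}

\begin{document}

\title[Long time asymptotics for a chemotaxis system]{Long time asymptotics on and around the critical lines of a degenerate two-species cross-attraction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two species with porous medium diffusion which attract each other through the Newtonian potential in dimension $d\geq3$. Carrillo and Lin found the two critical lines of this system and left open the long time asymptotics on them. For an open set of diffusion exponents containing both lines, we determine the asymptotics of every bounded solution, with no symmetry or smallness assumption. Either the species decouple into two Barenblatt profiles, or a single stationary state forms, captures all of the slower species, and leaves the rest of the faster one to spread as a Barenblatt profile. On the critical lines we find a second critical mass, and stationary states exist exactly between the two critical masses. At and below the first one every global solution is bounded and spreads, so there is no infinite time blow up.
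\end{abstract}

\maketitle

\section{Introduction}

Two cell populations, each drawn to a chemical released by the other as macrophages and breast tumor cells are \cite{KPE}, can be modelled in $\R^d$, $d\geq3$, by
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u^{m_1}-\nabla\cdot(u\nabla v),\quad v=\K*w, & x\in\R^d,\ t>0,\\
w_t=\Delta w^{m_2}-\nabla\cdot(w\nabla z),\quad z=\K*u, & x\in\R^d,\ t>0.
\end{cases}
\end{equation}
Here $m_1,m_2>1$, and $\K(x)=c_d|x|^{2-d}$ is the fundamental solution of $-\Delta$. We take nonnegative initial data with
\begin{equation}\label{data}
u_0,w_0\in L^1(\R^d;(1+|x|^2)dx)\cap L^\infty(\R^d),\qquad \nabla u_0^{m_1},\nabla w_0^{m_2}\in L^2(\R^d).
\end{equation}
The masses $M_1=\|u_0\|_1>0$ and $M_2=\|w_0\|_1>0$ are conserved. With $h_i(s)=\frac{m_i}{m_i-1}s^{m_i-1}$, the free energy and its dissipation are
\begin{align*}
\F[u,w]&=\int\Big(\frac{u^{m_1}}{m_1-1}+\frac{w^{m_2}}{m_2-1}-u\,\K*w\Big),\\
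D(t)&=\int u|\nabla h_1(u)-\nabla v|^2+\int w|\nabla h_2(w)-\nabla z|^2 .
\end{align*}

For the one-species Keller--Segel equation $u_t=\Delta u^m-\nabla\cdot(u\nabla\K*u)$, diffusion and attraction balance at $m_c=2-2/d$. For $m<m_c$, small or sufficiently scattered solutions converge to a Barenblatt profile \cite{LS,Be,KY}. For $m>m_c$, stationary states are radial \cite{CHVY} and attract the compactly supported radial solutions \cite{KY}. For $m=m_c$ there is a critical mass \cite{BCL}, and radial solutions are described in \cite{BK,Yao}. In the plane, asymptotics for large non-radial data are obtained in \cite{CHVY} for $m>1$ and in \cite{BC} for linear diffusion at the critical mass.

For two species, Carrillo and Lin \cite{CL1} call ${\bf m}=(m_1,m_2)$ subcritical, critical or supercritical according as $m_1m_2+2\max\{m_1,m_2\}/d$ is larger than, equal to or smaller than $m_1+m_2$. The critical set consists of the point ${\bf I}=(m_c,m_c)$, the line
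\[
L_1:\quad m_1m_2+2m_1/d=m_1+m_2,\qquad m_1\in(m_c,d/2),\ m_2\in(1,m_c),
\]
and its mirror image $L_2$. On $L_1$, let $M_{2c}$ be the largest number such that $\F[f,g]\geq0$ for all nonnegative $f\in L^{m_1}$, $g\in L^{m_2}$ with $\|g\|_1\leq M_{2c}$. They constructed bounded global solutions for all data \eqref{data} if ${\bf m}$ is subcritical, and on $L_1$ if $M_2<M_{2c}$ \cite[Lemma 2.4, Theorems 4.2 and 4.4]{CL1}. They also showed that on $L_1$ the free energy has no minimizer of given masses if $M_2\leq M_{2c}$, and they posed two problems: the sharp condition on the masses at ${\bf I}$, and the long time asymptotics on $L_1$ and $L_2$. They settled the first in \cite{CL2}; see \cite{Bi,Ul} for related models. To our knowledge the second has remained open, even for radial solutions.

The aim of this paper is to determine these asymptotics. We work in the range
\begin{equation}\label{H}
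m_1>m_c,\qquad m_2>1,\qquad m_1m_2+2m_2/d<m_1+m_2 .
\end{equation}
This open set contains $L_1$, all supercritical exponents with $m_1>m_c$, and an unbounded set of subcritical ones. Exchanging the species gives the same results on and around $L_2$. In this range $m_2<m_c<m_1$. Thus at large distances attraction beats the diffusion of $u$ but loses to the diffusion of $w$, a situation with no one-species counterpart.

\begin{definition}
A global solution is a nonnegative weak solution of \eqref{sys}--\eqref{data} such that, for every $T>0$, $u,w\in C([0,T];L^1)\cap L^\infty(\R^d\times(0,T))$, the functions $u^{m_1}$, $w^{m_2}$, $u^{m_1-1/2}$, $w^{m_2-1/2}$ lie in $L^2(0,T;H^1)$, and $\F[u(T),w(T)]+\int_0^TD\leq\F[u_0,w_0]$. It is bounded if $u,w\in L^\infty(\R^d\times(0,\infty))$.

A stationary state is a pair $(U,W)\neq(0,0)$ of nonnegative functions in $L^1\cap L^\infty$ with $\nabla U^{m_1}=U\nabla\K*W$ and $\nabla W^{m_2}=W\nabla\K*U$.
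\end{definition}

These are the global free energy solutions of \cite{CL1}. Let $\B_i(x,t;M)$ be the Barenblatt solution of $f_t=\Delta f^{m_i}$ with initial datum $M\delta_0$. Our first main result resolves every bounded solution.

\begin{theorem}\label{T1}
Let ${\bf m}$ satisfy \eqref{H} and let $(u,w)$ be a bounded global solution. Then exactly one of the following holds as $t\to\infty$.

$i)$ The solution spreads: with $\xi(t)$ the center of mass of $u(t)$,
\[
\|u(t)-\B_1(\cdot-\xi(t),t;M_1)\|_1+\|w(t)-\B_2(\cdot,t;M_2)\|_1\to0 .
\]

$ii)$ There are a continuous path $\xi$ and a radial stationary state $(U,W)$, with $\|U\|_1=M_1$ and $\|W\|_1=Y\in(0,M_2]$, such that
\[
\|u(t)-U(\cdot-\xi(t))\|_1+\|w(t)-W(\cdot-\xi(t))-\B_2(\cdot,t;M_2-Y)\|_1\to0 .
\]
\end{theorem}

On the critical lines, our second main result identifies the possible limits.

\begin{theorem}\label{T2}
Let ${\bf m}$ be on $L_1$. There is $M_2^*=M_2^*(d,{\bf m})\in(M_{2c},\infty)$ such that the following holds for every $M_1>0$.

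$i)$ A stationary state with masses $(M_1,Y)$ exists if and only if $M_{2c}<Y\leq M_2^*$. It is unique up to translation.

$ii)$ If $M_2\leq M_{2c}$, every global solution is bounded and spreads.

$iii)$ If $M_2>M_{2c}$, every bounded global solution either spreads or satisfies Theorem \ref{T1} $ii)$ with $M_{2c}<Y\leq\min\{M_2,M_2^*\}$.
\end{theorem}

For subcritical ${\bf m}$ in \eqref{H}, and on $L_1$ with $M_2<M_{2c}$, the theorems apply to all data \eqref{data}. The case $0<Y<M_2$ does occur, see Remark \ref{occurs}. We do not claim that all solutions with $M_2=M_{2c}$ are global. We also leave open whether unbounded global solutions exist on $L_1$ with $M_2>M_{2c}$, or for supercritical ${\bf m}$.

The main difficulty is that the second moment is not controlled. Several aggregates might drift apart, and a dilute cloud of $u$ might never fall onto them. We first split off the spreading part of $w$ by a monotonicity formula which does not depend on where the aggregates are. We then show that, at distance $R$ from the aggregates and over times $R^d$, the pressure of $u$ and the force due to the outer part of $w$ are smaller than the main attraction by a power of $R$. If the theorem failed, rescaling would produce point masses and pressureless dust which attract each other forever without meeting, and a virial identity rules this out.

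Section 2 contains two basic estimates, and Section 3 classifies the stationary states. Section 4 deals with the spreading part of a solution. Theorem \ref{T1} is proved in Section 5 and Theorem \ref{T2} in Section 6.

\section{Basic estimates}

From now on \eqref{H} holds. We write $P=u^{m_1}+w^{m_2}$ and
\begin{gather*}
p=\frac1{m_1-1},\qquad q=\frac1{m_2-1},\qquad \kappa_i=\frac1{d(m_i-1)+2},\qquad\sigma=\frac d{d-2},\\
\nu=\frac{m_1+m_2-m_1m_2}2,\qquad \gamma=\frac{2\nu}{m_2}=1-m_1\Big(1-\frac1{m_2}\Big).
\end{gather*}
Then \eqref{H} gives
\[
p(d-2)<d<q(d-2),\qquad \kappa_1<1/d<\kappa_2,\qquad d\nu>m_2,\qquad\gamma>2/d .
\]
We fix $\theta\in(1,d\kappa_2)$. The positive constants $c,C,\delta$ may change from line to line. We often use that
\begin{equation}\label{riesz}
\big\||x|^{-a}*f\big\|_\infty\leq C\|f\|_\infty^{a/d}\|f\|_1^{1-a/d},\qquad 0<a<d .
\end{equation}
The next two lemmas apply to global solutions and to stationary states.

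\begin{lemma}\label{chain}
Let $(f,g,m)$ be $(u,w,m_1)$ or $(w,u,m_2)$. Let $\Phi\in C^1[0,\infty)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi'$ locally Lipschitz in $(0,\infty)$, and put $\Psi(s)=\int_0^s\Phi'(\tau)m\tau^{m-1}d\tau$. Then
\[
\partial_t\Phi(f)=\Delta\Psi(f)-\Phi''(f)\nabla f\cdot\nabla f^m-\nabla\cdot(\Phi(f)\nabla\K*g)+(f\Phi'(f)-\Phi(f))g .
\]
This identity, like \eqref{sys}, may be tested against functions in $W^{2,\infty}(\R^d)$.
\end{lemma}

\begin{proof}
If $\Phi'$ vanishes near $0$, then $\Phi'(f)\in L^2(0,T;H^1)$, and this is the chain rule of Alt and Luckhaus \cite{AL} combined with $-\Delta\K*g=g$. In general, replace $\Phi''$ by $\Phi''1_{\{s>1/n\}}$ and use monotone convergence. The function $\Psi(f)$, the flux $\Phi(f)\nabla\K*g$ and the other two terms on the right are integrable, so cutoffs at infinity can be removed.
\end{proof}

The coupling is a perturbation wherever $u$ is small. The pairing of exponents below is the one in \cite[Lemma 2.3]{CL1}.

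\begin{lemma}\label{coupled}
For $\alpha>0$ there is $\epsilon_\alpha>0$, depending only on $\alpha,d,{\bf m}$ and an upper bound for $\|u\|_1$, with the following property. Let $k_i=1+\alpha m_i$, and let $0\leq\zeta\leq1$ be smooth with $\nabla\zeta$ compactly supported. As long as $u\leq\epsilon_\alpha$ on the support of $\zeta$,
\begin{align*}
\frac d{dt}\int\zeta^2(u^{k_1}+w^{k_2})+c\|\zeta^2P^{1+\alpha}\|_\sigma
&\leq C\int(|\nabla\zeta|^2+|\Delta\zeta|)P^{1+\alpha}\\
&\quad+C\int|\nabla\zeta|(u^{k_1}|\nabla v|+w^{k_2}|\nabla z|).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} with $\Phi(s)=s^{k_i}$. The dissipation terms are multiples of $|\nabla u^{(1+\alpha)m_1/2}|^2$ and $|\nabla w^{(1+\alpha)m_2/2}|^2$. Sobolev's inequality then gives the claim up to the extra term $C\int\zeta^2uwP^\alpha$ on the right. Since $uw=u^\gamma(u^{m_1})^{1-1/m_2}(w^{m_2})^{1/m_2}\leq u^\gamma P$, this term is at most
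\[
C\|u^\gamma\|_{L^{d/2}(\operatorname{supp}\zeta)}\|\zeta^2P^{1+\alpha}\|_\sigma\leq C\epsilon_\alpha^{\gamma-2/d}\|u\|_1^{2/d}\|\zeta^2P^{1+\alpha}\|_\sigma ,
\]
and it is absorbed if $\epsilon_\alpha$ is small.
\end{proof}

\section{The stationary states}

For a stationary state put $V=\K*W$ and $Z=\K*U$. The functions $U^{m_1},W^{m_2}$ are Lipschitz and tend to $0$ at infinity, and neither vanishes identically. The next proof is an infinitesimal form of the continuous Steiner symmetrization argument of \cite{CHVY}.

\begin{lemma}\label{radial}
Every stationary state is radial and nonincreasing about some point, and
$h_1(U)=(V-C_1)_+$, $h_2(W)=(Z-C_2)_+$ with constants $C_1,C_2\geq0$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. For $\ell>0$ let $I$ be a component of $\{x_1:U(x_1,x')>\ell\}$, with midpoint $c_I$. The function $h_1(U)-V$ is constant on $\bar I$, and $U=\ell$ at both endpoints. Hence $\int_I\partial_1V\,dx_1=0$. Likewise $\int_{I'}\partial_1Z\,dy_1=0$ for each component $I'$ of $\{y_1:W(y_1,y')>\ell'\}$. Multiply these identities by $\arctan c_I$ and $\arctan c_{I'}$, sum over components and integrate. By the layer cake formula,
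\[
\int\sum_{I,I'}(\arctan c_I-\arctan c_{I'})\Big(\int_I\int_{I'}\partial_1\K(x-y)\,dy_1dx_1\Big)dx'\,d\ell\,dy'\,d\ell'=0 .
\]
This converges absolutely because $|\nabla\K|*W$ is bounded.

For $x'\neq y'$ the inner double integral equals $G(c_I-c_{I'}+|I|/2)-G(c_I-c_{I'}-|I|/2)$, where $G=\K(\cdot,x'-y')*1_{(-|I'|/2,|I'|/2)}$ is even and strictly decreasing on $(0,\infty)$. So each summand is negative unless $c_I=c_{I'}$. Therefore almost all these intervals have the same midpoint, and $U,W$ are symmetric and nonincreasing about a common hyperplane $\{x_1=\text{const}\}$.

The same holds in every direction. Using $d$ orthogonal directions we find a center of symmetry of $U$. It is unique because $U$ is integrable, so all the hyperplanes pass through it. Finally, $\{U>0\}$ and $\{W>0\}$ are balls or $\R^d$, and $V,Z$ decrease strictly to $0$. This gives the two formulas.
\end{proof}

\begin{lemma}\label{family}
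Given $A>0$, let $\mathcal S$ be the set of stationary states centered at $0$ with $U,W\leq A$, $\|U\|_1\leq M_1$ and $\|W\|_1\leq M_2$. Then $\mathcal S$ is equicontinuous, and there are $\epsilon_0,c_0,L_0,C>0$ such that all its elements satisfy
\[
U(0)\geq4\epsilon_0,\quad \int_{B_1}U\geq c_0,\quad\int_{B_1}W\geq c_0,\quad \operatorname{supp}U\subset B_{L_0},\quad W\leq C|x|^{-q(d-2)} .
\]
\end{lemma}

\begin{proof}
By \eqref{riesz}, $U^{m_1}$ and $W^{m_2}$ are uniformly Lipschitz. Lemma \ref{coupled} with $\zeta=1$ and $\alpha=1$ bounds $U(0)$ from below, and $h_1(U(0))\leq V(0)\leq CW(0)^{1-2/d}$ does the same for $W(0)$. This gives $\epsilon_0$ and $c_0$. By Newton's theorem, $Z\leq M_1\K$, $V\leq M_2\K$, and $V\geq c_0\K$ for $|x|\geq1$. Since $\K^p$ is not integrable at infinity and $\|U\|_1\leq M_1$, the constant $C_1$ is bounded away from $0$. The last two bounds follow.
\end{proof}

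Stationary states are preserved by the scaling
\begin{equation}\label{scale}
(U,W)\mapsto\big(\lambda^{m_2}U(\lambda^\nu x),\lambda^{m_1}W(\lambda^\nu x)\big),
\end{equation}
which multiplies the masses by $\lambda^{m_2-d\nu}$ and $\lambda^{m_1-d\nu}$. After scaling, $\phi=V-C_1$ and $\psi=Z-C_2$ solve the radial Lane--Emden problem
\begin{equation}\label{LE}
-\Delta\phi=W_b:=h_2^{-1}(\psi_+),\quad-\Delta\psi=U_b:=h_1^{-1}(\phi_+),\quad\phi(0)=1,\quad\psi(0)=b>0 .
\end{equation}
Both components decrease, so the solution $(\phi_b,\psi_b)$ is global. It is unique, because each nonlinearity is smooth until its argument reaches $0$ and vanishes afterwards. Hence it depends continuously on $b$. Put
\[
\mu_1(b)=\|U_b\|_1,\qquad\mu_2(b)=\|W_b\|_1,\qquad Q(b)=\mu_1(b)^{m_1-d\nu}\mu_2(b)^{d\nu-m_2}.
\]
The last combination of masses is invariant under \eqref{scale}. As $m_2\neq d\nu$, a centered stationary state is determined by $b$ and $\|U\|_1$.

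\begin{lemma}\label{shoot}
The set of $b$ for which $(U_b,W_b)$ is a stationary state is empty or an interval $(b_*,b^*]$ with $0<b_*<b^*<\infty$. In the latter case $\mu_2$ is continuous and strictly increasing on $[b_*,b^*]$, and $Q$ is constant on no subinterval. If $m_1\leq d\nu$, then $Q$ is strictly increasing.
\end{lemma}

\begin{proof}
\step{1}{Monotonicity} We use the classical comparison for Lane--Emden systems, cf.\ \cite{Da}. For $b<\tilde b$, the radial derivatives of $\phi_b-\phi_{\tilde b}$ and $\psi_{\tilde b}-\psi_b$ are positive multiples of $\int_{B_r}(W_{\tilde b}-W_b)$ and $\int_{B_r}(U_b-U_{\tilde b})$. By continuation from $r=0$, both differences increase strictly for all $r>0$. So $U_b$ decreases and $W_b$ increases with $b$, and $\mu_1,\mu_2$ are strictly monotone where finite.

The set of $b$ for which $\phi_b$ changes sign is open, and it contains all large $b$ because $\psi_b\geq b-Cr^2$. So it is a half-line $(b_*,\infty)$. If $b\leq b_*$, then $\phi_b$ is positive and superharmonic, hence at least $c|x|^{2-d}$ at infinity, and $\mu_1(b)=\infty$. If $b>b_*$, then $U_b$ has compact support and $\psi_b=\K*U_b-C_2(b)$, where $C_2$ is continuous and $C_2(b)+b$ decreases. In this case $W_b$ is integrable, and $(U_b,W_b)$ is stationary, exactly when $C_2(b)\geq0$.

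If such $b$ exist, they form an interval $(b_*,b^*]$ with $C_2(b^*)=0$. On it $1<\K*W_b(0)\leq Cb^{q(1-2/d)}$, so $b_*>0$. Dominated convergence gives the continuity of $\mu_2$, and monotone convergence gives $\mu_1(b)\to\infty$ as $b\downarrow b_*$. The claim for $m_1\leq d\nu$ is now clear.

\step{2}{The case $m_1>d\nu$} The zeros of $\phi_b$ and $\psi_b$ move in opposite directions, so they coincide for at most one $b$. Away from this value, $\mu_1$ and $\mu_2$ are real analytic in $(b_*,b^*)$. Indeed, \eqref{LE} is analytic where $\phi\psi\neq0$. Near a zero of one component we take that component as the independent variable, and the system is then continuous in this variable and analytic in the unknowns.

Suppose that $Q$ is constant on an interval. Since $Q\to\infty$ as $b\downarrow b_*$, it is then constant on a left neighborhood of $b^*$. Fix a ball $B_\rho$ containing $\operatorname{supp}U_{b^*}$. By the same argument, $\mu_1$, $C_2$ and $\int_{B_\rho}W_b$ are analytic in a full neighborhood of $b^*$. As $C_2'\leq-1$, the function $\tau=C_2/\mu_1$ is an analytic coordinate there. For $\tau\geq0$,
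\[
\mu_2=\int_{B_\rho}W_b+\Big(\frac{\mu_1}{q+1}\Big)^qG(\tau),\qquad G(\tau)=\int_{|x|>\rho}(\K-\tau)_+^q .
\]
Since $\mu_2$ is a multiple of a power of $\mu_1$, the function $G$ extends analytically across $0$. But its derivative of order $\lfloor q\rfloor$ is unbounded as $\tau\downarrow0$, because $\K^{q-\lfloor q\rfloor}$ is not integrable at infinity. This is a contradiction.
\end{proof}

\begin{lemma}\label{line}
Let ${\bf m}$ be on $L_1$, that is, $m_1=d\nu$. Then the set in Lemma \ref{shoot} is not empty. Moreover $W_{b_*}$ has compact support, $\mu_2(b_*)=M_{2c}$, and
\[
h_1(U_{b_*})=\K*W_{b_*},\qquad h_2(W_{b_*})=(\K*U_{b_*}-C_2)_+\quad\text{for some }C_2>0 .
\]
\end{lemma}

\begin{proof}
On $L_1$ we have $(p+1)(1-2/d)=m_2$, or equivalently $q(p(d-2)-2)=d$. For fixed $g$, the minimum of $\F[\cdot,g]$ is attained at $h_1^{-1}(\K*g)$ and equals $q\|g\|_{m_2}^{m_2}-\|\K*g/(p+1)\|_{p+1}^{p+1}$. The Hardy--Littlewood--Sobolev and H\"older inequalities give, for a suitable $r\in(1,m_2)$,
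\[
\|\K*g\|_{p+1}\leq C\|g\|_r\leq C\|g\|_1^{2/d}\|g\|_{m_2}^{1-2/d}.
\]
As in \cite{BCL}, the best constant between the outer terms is attained. Indeed, by scaling and rearrangement there is a radial nonincreasing maximizing sequence with $\|g\|_1=\|g\|_{m_2}=1$. It is dominated by $C\min\{|x|^{-d},|x|^{-d/m_2}\}\in L^r$, so by Helly's theorem a subsequence converges in $L^r$.

Let $W$ be such an extremal, normalized to have mass $M_{2c}$, and let $U=h_1^{-1}(\K*W)$. Then $\F[U,W]=0$, so $W$ minimizes the convex functional $\F[U,\cdot]$ under the constraint $\|g\|_1\leq M_{2c}$. Hence $h_2(W)=(\K*U-C_2)_+$ with $C_2\geq0$. At infinity $\K*U\geq c|x|^{2-p(d-2)}=c|x|^{-d/q}$, so $W\in L^1$ forces $C_2>0$.

Near $0$ we have $W\leq C|x|^{-a}$ with $a=d/m_2<d$. Inserted in the two equations, such a bound either shows that $W$ is bounded, or improves $a$ to any positive exponent above $d-pq(d-a)$. As $pq>1$, finitely many steps show that $W$, and then $U$, is bounded.

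After the scaling \eqref{scale}, which preserves $\|W\|_1$, we obtain a solution of \eqref{LE} with $\phi>0$ and $\phi(\infty)=0$. By the strict monotonicity above, its parameter is $b_*$. Since $\psi_{b_*}$ changes sign, so does $\psi_b$ for $b$ slightly larger, and these $b$ give stationary states.
\end{proof}

\section{The spreading part}

Let $(u,w)$ be a global solution. We separate high and low densities of $w$ by means of
\[
\Phi_\lambda(s)=\begin{cases}s^2/(2\lambda),&s\leq\lambda,\\ s-\lambda/2,&s\geq\lambda,\end{cases}\qquad\Gamma_\lambda(s)=s-\Phi_\lambda(s),\qquad e_\lambda(s)=\frac{(s\wedge\lambda)^2}{2\lambda}.
\]
Note that $e_\lambda=s\Phi_\lambda'-\Phi_\lambda=-\lambda\partial_\lambda\Phi_\lambda$ and $(s\wedge\lambda)/2\leq\Gamma_\lambda(s)\leq s\wedge\lambda$. Put $y(\lambda,t)=\int\Phi_\lambda(w(t))$ and
\[
\mathfrak d_\lambda=\Phi_\lambda''(w)\nabla w\cdot\nabla w^{m_2}=\frac c\lambda|\nabla(w\wedge\lambda)^{(m_2+1)/2}|^2 .
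\]
By Lemma \ref{chain},
\begin{equation}\label{level}
\partial_ty(\lambda,t)+\int\mathfrak d_\lambda=\int e_\lambda(w)u\leq\frac{M_1}2\lambda .
\end{equation}
With $a=m_2+2/d=1+1/(d\kappa_2)$, the Sobolev and H\"older inequalities give
\begin{equation}\label{GN}
\int\mathfrak d_\lambda\geq\frac c\lambda\int(w\wedge\lambda)^{1+a}\geq c\lambda^{a-1}\Big(\int e_\lambda(w)\Big)^a .
\end{equation}

\begin{lemma}\label{mono}
The limit $Y=\lim_{t\to\infty}y(t^{-\theta},t)$ exists, and
\begin{equation}\label{lower}
y(\lambda,t)\geq Y-C\lambda^\delta\qquad\text{for all }t\geq0,\ 0<\lambda\leq1,
\end{equation}
where $C,\delta$ depend only on $d,{\bf m},\theta,M_1,M_2$. For $\lambda=t^{-\theta}$, the functions $\mathfrak d_\lambda$ and $e_\lambda(w)(u+\theta/t)$ are integrable over $\R^d\times(1,\infty)$.
\end{lemma}

\begin{proof}
Fix $t_0\geq0$ and $\tau_0\geq1$, and let $\lambda=\tau^{-\theta}$ with $\tau=t-t_0+\tau_0$. By \eqref{GN} and Young's inequality,
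\[
\dot\lambda\,\partial_\lambda y=\frac\theta\tau\int e_\lambda(w)\leq\frac12\int\mathfrak d_\lambda+C\tau^{-1-d\kappa_2+\theta}.
\]
With \eqref{level} and $1<\theta<d\kappa_2$, this gives $\frac d{dt}y(\lambda(t),t)+\frac12\int\mathfrak d_\lambda\leq C\tau^{-1-\delta}$ for $t\geq t_0$. The choice $t_0=\tau_0=1$ proves the existence of $Y$ and the integrability.

In general we get $y(\tau^{-\theta},t)\leq y(\tau_0^{-\theta},t_0)+C\tau_0^{-\delta}$. The left side tends to $Y$, because $\tau/t\to1$ and $|\lambda\partial_\lambda y|\leq M_2$. This is \eqref{lower}.
\end{proof}

The next proof combines the usual rescaling method \cite{Va} with truncation estimates as in \cite{BG}.

\begin{lemma}\label{fast}
Let $f(t)=\Gamma_{t^{-\theta}}(w(t))$ and $\B=\B_2(\cdot,\cdot\,;M_2-Y)$. Then $\|f(t)-\B(t)\|_1\to0$.
\end{lemma}

\begin{proof}
Write $m=m_2$, $\kappa=\kappa_2$ and $\lambda=t^{-\theta}$.

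\step{1}{Estimates} By Lemmas \ref{chain} and \ref{mono},
\[
f_t=\Delta\Pi-\nabla\cdot(f\nabla z)+\varsigma,\qquad\Pi=\int_0^w(1-s/\lambda)_+ms^{m-1}ds\leq Cf^m,
\]
where $\varsigma\in L^1(\R^d\times(1,\infty))$, and $\int f(t)\to M_2-Y$. Since $f\leq1/t$, \eqref{riesz} gives $\int_1^T\!\int f|\nabla z|\leq CT^{1/d}=o(T^\kappa)$.

Integrate \eqref{level} over $(T,2T)$ at the fixed level $\min\{2\ell,1/T\}$ and use \eqref{GN}. For all $\ell>0$ and $T\geq1$ we find
\begin{equation}\label{BGest}
\int_T^{2T}\!\!\int|\nabla(f\wedge\ell)^{\frac{m+1}2}|^2\leq C\ell,\qquad|\{f\geq\ell,\ T<t<2T\}|\leq C\ell^{-m-2/d}.
\end{equation}
Splitting at $\ell=T^{-d\kappa}$ and summing over dyadic intervals, we get $\int_1^T\!\int\Pi\leq CT^{2\kappa}$.

\step{2}{The limit} Let $f_k(x,s)=k^{d\kappa}f(k^\kappa x,ks)$ with $k\to\infty$, and rescale $w$ in the same way. The bounds \eqref{BGest} are invariant. They make $f_k^m$ locally equi-integrable and give $f_k$ a uniform modulus of continuity in $x$, in $L^1_{loc}(\R^d\times(0,\infty))$. The equation controls $\partial_sf_k$. So by the Aubin--Lions argument a subsequence converges in $L^1_{loc}$ and a.e.\ to some $\omega$. The rescaled truncation level $k^{d\kappa-\theta}s^{-\theta}$ tends to infinity, so the rescaled $\Pi$ converges to $\omega^m$ in $L^1_{loc}$.

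Test the equation on $(T/k,s)$, and let $k\to\infty$ and then $T\to\infty$. By Step 1, for every $s>0$ and $\psi\in C_c^\infty(\R^d)$,
\[
\int\psi f_k(s)\to(M_2-Y)\psi(0)+\int_0^s\!\!\int\omega^m\Delta\psi .
\]
Nonnegative distributional solutions of the porous medium equation in $L^m_{loc}$ are continuous \cite{DK2}, and continuous nonnegative solutions are determined by their initial trace \cite{DK1}. Hence $\omega=\B$. Also $f_k(1)\to\B(1)$ in distributions, with convergence of the masses.

\step{3}{Strong convergence at $s=1$} Let $\ell=1+\|\B(1)\|_\infty$. For $s<1$, \eqref{level} at level $\ell k^{-d\kappa}$ gives $\int\Gamma_\ell(w_k(1))\geq\int\Gamma_\ell(w_k(s))-o(1)$. Moreover $w_k\geq f_k$ and $\Gamma_\ell(f_k(1))\geq(1-o(1))\Gamma_\ell(w_k(1))$. Using Fatou's lemma for a.e.\ $s$ and letting $s\uparrow1$, we get $\liminf\int\Gamma_\ell(f_k(1))\geq\int\Gamma_\ell(\B(1))$. On the other hand, at $s=1$,
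\[
\Gamma_\ell(f_k)\leq\Gamma_\ell(\B)+(1-\B/\ell)(f_k-\B)-\frac1{2\ell}\min\{|f_k-\B|,|f_k-\B|^2\},
\]
and the integral of the middle term tends to $0$ by Step 2. So $f_k(1)\to\B(1)$ in measure, and in $L^1$ since the masses converge. As the sequence $k\to\infty$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{slow}
If $\|u(t)\|_\infty\to0$, then $\|u(t)-\B_1(\cdot-\xi(t),t;M_1)\|_1\to0$, where $\xi(t)$ is the center of mass of $u(t)$.
\end{lemma}

\begin{proof}
Fix a large $\alpha$ and let $E=\int(u^{k_1}+w^{k_2})$. For large $t$, Lemma \ref{coupled} with $\zeta=1$ and interpolation with the masses give
\[
E'\leq-c\Big(\int u^{k_1}\Big)^{1+\frac1{d\kappa_1\alpha m_1}}-c\Big(\int w^{k_2}\Big)^{1+\frac1{d\kappa_2\alpha m_2}}\leq-cE^{1+\frac1{d\kappa_1\alpha m_1}},
\]
because $\kappa_1m_1<\kappa_2m_2$ and $E$ is bounded. Thus $E\leq Ct^{-d\kappa_1\alpha m_1}$. The last condition in \eqref{H} says exactly that $d\kappa_1m_1>m_2$. So $\|w(t)\|_{k_2}\leq Ct^{-1-\delta}$ and $k_2>d$ if $\alpha$ is large. By the Calder\'on--Zygmund and Morrey inequalities, $|\nabla v(x)-\nabla v(x')|\leq Ct^{-1-\delta}(1+|x-x'|)$.

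Put $\tilde u(x,s)=t^{d\kappa_1}u(\xi(t)+t^{\kappa_1}x,t)$ with $s=\log t$. Since $\dot\xi$ is the $u$-average of $\nabla v$,
\[
\tilde u_s=\Delta\tilde u^{m_1}+\kappa_1\nabla\cdot(x\tilde u)-\nabla\cdot(\tilde u\,{\bf b}),\qquad\int\tilde u|{\bf b}|^2\leq Ce^{-2\delta s}\int(1+|x|^2)\tilde u .
\]
Let $\mathcal E$ be $\int(p\tilde u^{m_1}+\kappa_1|x|^2\tilde u/2)$ minus its value at $\B_1(\cdot,1;M_1)$. The entropy inequality of \cite{CT,Ot} states that $\int\tilde u|\nabla h_1(\tilde u)+\kappa_1x|^2\geq2\kappa_1\mathcal E$. With Lemma \ref{chain} and the second moment identity it gives $\mathcal E'\leq-\kappa_1\mathcal E+Ce^{-2\delta s}(1+\mathcal E)$. Hence $\mathcal E\to0$. By strict convexity and equality of the masses, $\tilde u\to\B_1(\cdot,1;M_1)$ in $L^1$.
\end{proof}

\section{The aggregates}

In this section $(u,w)$ is a global solution bounded by $A$, the set $\mathcal S$ is as in Lemma \ref{family}, and $\B$ is as in Lemma \ref{fast}. The free energy is bounded below, so $\int_0^\infty D<\infty$. Bounded weak solutions of a porous medium equation with bounded drift have an interior modulus of continuity depending only on these bounds \cite{DB,KZ}. Thus $u,w$ are uniformly continuous on $\R^d\times[1,\infty)$.

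\begin{lemma}\label{bumps}
There are an integer $N\geq0$ and, for large $t$, uniformly continuous paths $\xi_1,\dots,\xi_N$ and states $(U_j^t,W_j^t)\in\mathcal S$ such that $|\xi_i(t)-\xi_j(t)|\to\infty$ for $i\neq j$ and
\begin{equation}\label{dec}
\Big\|u(t)-\sum_jU_j^t(\cdot-\xi_j(t))\Big\|_\infty+\Big\|w(t)-\sum_jW_j^t(\cdot-\xi_j(t))\Big\|_\infty\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $x_n\in\R^d$. A subsequence of $(u,w)(\cdot+x_n,\cdot+t_n)$ converges locally uniformly. The fields $\nabla v,\nabla z$ converge to those of the limit, since the masses are bounded. The fluxes $\nabla u^{m_1}-u\nabla v$ and $\nabla w^{m_2}-w\nabla z$ tend to $0$ in $L^2_{loc}$ because $D$ is integrable. So the limit is zero or a translate of an element of $\mathcal S$.

It follows that, for large $t$, the set $\{u(t)\geq\epsilon_0\}$ splits into groups of diameter at most $2L_0$ whose mutual distances tend to infinity, and each group contains a point where $u\geq3\epsilon_0$. By uniform continuity each group carries a fixed amount of mass, and the groups at nearby times correspond bijectively. So their number $N$ is finite and eventually constant.

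Let $\xi_j(t)$ be the barycenter of $(u(t)-\epsilon_0)_+$ on the $j$-th group. Limits along $x_n=\xi_j(t_n)$ are then centered, so they lie in $\mathcal S$. Limits along points whose distance to all $\xi_j(t_n)$ diverges have $U\leq\epsilon_0$, so they vanish. This proves \eqref{dec}.
\end{proof}

We call the terms in \eqref{dec} aggregates.

\begin{lemma}\label{masses}
Each $\|U_j^t\|_1$ has a limit $a_j\geq c_0$, and
\begin{equation}\label{wdec}
\Big\|w(t)-\sum_jW_j^t(\cdot-\xi_j(t))-\B(t)\Big\|_1\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\lambda$, \eqref{dec} and $\Phi_\lambda(s)\leq\min\{s,s^2/\lambda\}$ give $y(\lambda,t)\leq\sum_j\|W_j^t\|_1+o(1)$. By \eqref{lower}, $\liminf\sum_j\|W_j^t\|_1\geq Y$. So the integral of $\Phi_{t^{-\theta}}(w)-\sum_jW_j^t(\cdot-\xi_j)$ is at most $o(1)$. The negative part of this function tends to $0$ in $L^1$, by \eqref{dec} and the uniform decay in $\mathcal S$. Hence the function tends to $0$ in $L^1$, and Lemma \ref{fast} gives \eqref{wdec}.

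Next use polar coordinates about $\xi_j(t)$. For large $t$ and $L_0\leq r\leq L_0+6$, the density $u$ is uniformly small, and $\partial_rv\leq-2c$ by Newton's theorem. Let $\mathfrak e=u|\nabla h_1(u)-\nabla v|^2$. Then $\partial_ru^{m_1}\leq-cu+C\mathfrak e$. So on almost every ray the function $g=u^{m_1}-C\int_{L_0}^r\mathfrak e$ satisfies
\[
g'\leq-cu\leq-cg_+^{1/m_1}.
\]
Since $g(L_0)$ is small and $m_1>1$, we get $g(L_0+1)\leq0$. Therefore $c\int_{L_0+1}^{L_0+6}u\,dr\leq-g(L_0+6)\leq C\int_{L_0}^{L_0+6}\mathfrak e\,dr$. Integrating over the rays, the mass of $u$ in the shell $L_0+1<r<L_0+6$ is at most $CD(t)$.

Choose a Lipschitz path $\tilde\xi$ with $|\tilde\xi-\xi_j|\leq1$, and a cutoff $\chi$ equal to $1$ on $B_{L_0+2}$ and supported in $B_{L_0+5}$. The flux of $u$ is at most $u+\mathfrak e$ in size, so $|\frac d{dt}\int u\chi(x-\tilde\xi(t))|\leq CD(t)$. As $D$ is integrable, $\|U_j^t\|_1$ converges.
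\end{proof}

Until the proof of Theorem \ref{T1} we assume $N\geq1$. The key estimate concerns the region far from the aggregates.

\begin{lemma}\label{ext}
There are $\eta_*\in(0,1/2)$, $\delta,C>0$ and a function $\omega(t_0)\to0$ with the following property. Let $t_0$ and $R$ be large, let $J=[t_0,t_1]$ with $|J|\leq(8R)^d$, and assume that $|\xi_j(t)-\xi_j(t_0)|\leq\eta_*R$ on $J$ for all $j$. Put $\Omega_r=\{x:\min_j|x-\xi_j(t_0)|>r\}$. Then
\begin{gather}
\frac1{R^2}\int_J\int_{\Omega_R}u^{m_1}+\frac1R\int_J\int_{\Omega_R}w\,(|x|^{1-d}*u)\leq CR^{-\delta},\label{E1}\\
\frac1{R^2}\int_J\int_{\Omega_R\setminus\Omega_{3R}}w^{m_2}\leq CR^{-\delta}+C(Rt_0^{-\kappa_2})^{1/2}+\omega(t_0).\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
Let
\[
\delta_1=\min\{2-2d\kappa_1,\ (\theta-1)(d-1),\ 1-\theta/(d\kappa_2)\}>0,
\]
and put $n_0=\lceil2d/\delta_1\rceil$, $\alpha=\delta_1/(2d^2)$ and $\eta_*=\frac12(16N^2)^{-n_0-1}$. We consider radii $2\eta_*R\leq r\leq R/(16N^2)$. By \eqref{dec}, $u\leq\epsilon_\alpha$ on $\Omega_r\times J$. Define
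\[
S(r)=1+\int_J\|P\|_{L^\sigma(\Omega_r)}dt,\qquad\mathcal G(r)=\int_J\int_{\Omega_{2r}}w\,(|x|^{1-d}*u).
\]

\step{1}{Two gains} We claim that
\begin{equation}\label{gain}
R^{-2}\int_J\int_{\Omega_r}u^{m_1}+R^{-1}\mathcal G(r)\leq CR^{-\delta_1}S(r).
\end{equation}
For $f=u$ or $f=w$, the H\"older and Chebyshev inequalities give
\begin{equation}\label{cheb}
\int_J\int_{\Omega_r\cap\{f>\lambda\}}P\leq C\lambda^{-2/d}S(r).
\end{equation}
So $\int_J\int_{\Omega_r}u^{m_1}\leq CR^d\lambda^{m_1-1}+C\lambda^{-2/d}S(r)$. For $\lambda=R^{-d^2\kappa_1}$ this is at most $CR^{2d\kappa_1}S(r)$.

For $\mathcal G$ take $\lambda=R^{-d\theta}$ and $\ell=R^{\theta/(d\kappa_2)}\leq r$. By \eqref{riesz}, the set $\{w\leq\lambda\}$ contributes at most $CR^d\lambda^{1-1/d}=CR^{1-(\theta-1)(d-1)}$. By \eqref{cheb},
\[
\int_J\int_{\Omega_r\cap\{w>\lambda\}}w\leq C\lambda^{1-m_2-2/d}S(r)=C\ell^dS(r),
\]
so the remaining pairs of points at distance greater than $\ell$ contribute at most $C\ell S(r)$. For pairs at distance at most $\ell$, both points lie in $\Omega_r$. By Young's inequality they contribute at most $C\ell\int_J\|u\|_{s'}\|w\|_s$, where $s=m_2\sigma$ and the norms are taken on $\Omega_r$. Since $1/s'=2/d+(1-1/m_2)/\sigma$,
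\[
\|u\|_{s'}\|w\|_s\leq\|u^\gamma\|_{d/2}\|u^{m_1}\|_\sigma^{1-1/m_2}\|w^{m_2}\|_\sigma^{1/m_2}\leq C\|P\|_\sigma .
\]
This proves \eqref{gain}.

\step{2}{The pressure of $w$} We use a multiplier of Morawetz type,
\[
\varphi=(1-g)_+^2,\qquad g=\sum_j\Big(\frac{2r}{|x-\xi_j(t_0)|}\Big)^{1/2}.
\]
It vanishes outside $\Omega_{2r}$, and $0\leq\varphi\leq1$, $|\nabla\varphi|\leq C/R$. The function $g$ is strictly superharmonic, and $g\leq1/2$ on $\Omega_{8N^2r}$. Hence $\Delta\varphi\geq0$ everywhere and $\Delta\varphi\geq cR^{-2}$ on $\Omega_{8N^2r}\setminus\Omega_{3R}$. Testing the equation for $w$ gives
\begin{equation}\label{mor}
R^{-2}\int_J\int_{\Omega_{8N^2r}\setminus\Omega_{3R}}w^{m_2}\leq C\Big|\int\varphi\,(w(t_1)-w(t_0))\Big|+CR^{-1}\mathcal G(r).
\end{equation}

\step{3}{Iteration} Apply Lemma \ref{coupled} with $\zeta=0$ outside $\Omega_{8N^2r}$ and $\zeta=1$ on $\Omega_{16N^2r}$. On the support of $\nabla\zeta$, the part of $w$ outside $\Omega_{2r}$ creates a field of size at most $CR^{1-d}$. Since $u$ and $w$ are bounded, \eqref{gain} and \eqref{mor} yield
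\[
\int_J\|P^{1+\alpha}\|_{L^\sigma(\Omega_{16N^2r})}\leq C+CR^{-\delta_1}S(r).
\]
Where $P\geq R^{-d^2}$ we have $P\leq R^{\delta_1/2}P^{1+\alpha}$. The rest of $P$ has $L^\sigma$ norm at most $CR^{-2d}$. Therefore
\[
S(16N^2r)\leq CR^{\delta_1/2}+CR^{-\delta_1/2}S(r).
\]
We start from the trivial bound $S(2\eta_*R)\leq CR^d$. After $n_0$ steps we reach $S(r)\leq CR^{\delta_1/2}$ for $r=R/(16N^2)$, and \eqref{gain} gives \eqref{E1}.

Finally, we use \eqref{wdec}, the decay of $W_j^t$, the bound $1-\varphi\leq2g$, and \eqref{riesz} with $\|\B(t)\|_\infty\leq Ct^{-d\kappa_2}$. For $t\in J$ they give
\[
\Big|\int\varphi w(t)-(M_2-Y)\Big|\leq CR^{d-q(d-2)}+C(Rt_0^{-\kappa_2})^{1/2}+o(1)
\]
as $t_0\to\infty$. So \eqref{mor} gives \eqref{E2}.
\end{proof}

For parameters $\epsilon\in(0,c_0/2)$ and $\Lambda\geq10$ define
\[
r(t)=\sup\Big\{r:\int_{B(\xi_j(t),r)}u(t)\leq a_j+\epsilon\text{ for all }j\Big\},\qquad\underline r(t)=\inf_{\tau\geq t}r(\tau).
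\]
By Lemmas \ref{bumps} and \ref{masses}, $\underline r(t)\to\infty$, and $|\xi_i(t)-\xi_j(t)|\geq r(t)-L_0$ for $i\neq j$ and large $t$. We call $(t_0,R)$ admissible if $t_0\geq T_*$ and $R_*\leq R\leq\underline r(t_0)/\Lambda$, where $R_*$ and $T_*\geq R_*^d$ are large. The motion of the aggregates is governed by the identity
\begin{equation}\label{mom}
\frac d{dt}\int\psi(u+w)=\int P\Delta\psi+\iint u(x)w(y)(\nabla\psi(x)-\nabla\psi(y))\cdot\nabla\K(x-y).
\end{equation}

\begin{lemma}\label{speed}
Let $\eta>0$. If $\epsilon$ and $1/\Lambda$ are small enough, and then $R_*,T_*$ are large enough, every admissible $(t_0,R)$ satisfies
\[
|\xi_j(t)-\xi_j(t_0)|\leq\eta R\qquad\text{for }t_0\leq t\leq t_0+R^d\text{ and all }j .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\leq\eta_*$. Suppose first that $R^d\leq t_0$. Let $J\subset[t_0,t_0+R^d]$ be the largest interval starting at $t_0$ on which the claim holds. Below, balls are centered at $\xi_j(t_0)$, and $o(1)$ refers to $R_*,T_*\to\infty$.

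For a unit vector ${\bf e}$ take $\psi={\bf e}\cdot(x-\xi_j(t_0))$ on $B_{2R}$, with support in $B_{3R}$, $|\nabla\psi|\leq C$ and $|\nabla^2\psi|\leq C/R$. By admissibility, \eqref{dec} and \eqref{wdec}, for $t\in J$,
\[
\int\psi(u+w)(t)=(\|U_j^t\|_1+\|W_j^t\|_1)\,{\bf e}\cdot(\xi_j(t)-\xi_j(t_0))+(O(\epsilon)+o(1))R .
\]
Now integrate \eqref{mom} in time. By Lemma \ref{ext}, the first term and the pairs with $y\in\Omega_R$ contribute $o(1)R$. Pairs with $y\in B_R$ give zero unless $x\notin B_{2R}$, so by admissibility they contribute at most $C(\epsilon+\Lambda^{1-d})R$. Pairs with $y$ within distance $R$ of another center contribute at most $C\Lambda^{1-d}R$. Hence on $J$ we have
\[
|\xi_j(t)-\xi_j(t_0)|\leq C(\epsilon+\Lambda^{1-d}+o(1))R\leq\eta R/2 ,
\]
and $J$ is the whole interval.

If $R^d>t_0$, apply this case to the admissible pairs $(\tau_i,R_i)$ given by $\tau_0=t_0$, $R_i=\min\{\tau_i^{1/d},R\}$ and $\tau_{i+1}=\tau_i+R_i^d$. The radii needed to cover $[t_0,t_0+R^d]$ add up to at most $C(d)R$. It remains to replace $\eta$ by $\eta/C(d)$.
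\end{proof}

We next show that the aggregates have captured all of $u$ on admissible scales.

\begin{lemma}\label{capture}
For a suitable $\eta\leq\eta_*/8$, and with the parameters chosen as in Lemma \ref{speed},
\[
\int_{B(\xi_j(t),\,\underline r(t)/\Lambda)}u(t)\to a_j\qquad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
Let $(t_0,R)$ be admissible, $t_1=t_0+R^d$ and $x_0=\xi_j(t_0)$. During $[t_0,t_1]$ the ball $B(x_0,R/8)$ contains a mass at least $c_0/2$ of $w$. So on $R/2\leq|x-x_0|\leq2R$, the field of the part of $w$ outside $\Omega_{R/8}$ has radial component at most $-c_1R^{1-d}$. Here $c_1\in(0,1/4]$ is independent of the parameters, once $\Lambda$ is large. We fix $\eta=\min\{\eta_*/8,c_1/4\}$.

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+c_1/4,\infty)$. Test the equation for $u$ with the shrinking cutoff
\[
\chi=\chi_0\big(|x-x_0|/R+c_1(t-t_0)/R^d\big).
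\]
The term $\chi_t$ and the field above together give a nonnegative contribution. The other terms are bounded by \eqref{E1} at scale $R/8$. With Lemma \ref{speed} we obtain
\[
\int_{B(\xi_j(t_0),R)}u(t_0)\leq\int_{B(\xi_j(t_1),(1-c_1/2)R)}u(t_1)+CR^{-\delta}.
\]
Given $L\geq R_*$, repeat this until the radius is at most $L$. The pairs stay admissible because $\underline r$ is nondecreasing, and the errors form a geometric series. Thus
\[
\int_{B(\xi_j(t_0),R)}u(t_0)\leq\sup_{t\geq t_0}\int_{B(\xi_j(t),L)}u(t)+CL^{-\delta}.
\]
Take the supremum over admissible $R$, and let $t_0\to\infty$ and then $L\to\infty$. The reverse inequality follows from Lemma \ref{masses}.
\end{proof}

\begin{theorem}\label{one}
If $N\geq1$, then $N=1$ and $a_1=M_1$.
\end{theorem}

\begin{proof}
Otherwise $a_1<M_1$. We choose $\epsilon<M_1-a_1$, so that $r(t)$ is finite.

\step{1}{Rescaling} Pick $t_n\geq n$ with $r(t_n)\leq2\underline r(n)\leq2\underline r(t_n)$, and let $R_n=\underline r(t_n)/\Lambda\to\infty$. After passing to a subsequence and relabeling,
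\begin{equation}\label{extra}
\int_{B(\xi_1(t_n),4\Lambda R_n)}u(t_n)>a_1+\epsilon .
\end{equation}
With $t=t_n+R_n^ds$ and $s\geq0$, put
\[
u_n(x,s)=R_n^du(\xi_1(t_n)+R_nx,t),\qquad X_j^n(s)=\frac{\xi_j(t)-\xi_1(t_n)}{R_n},
\]
and define $w_n$ likewise. For $|s-s'|\leq1$, Lemma \ref{speed} gives $|X_j^n(s)-X_j^n(s')|\leq\eta\max\{|s-s'|^{1/d},R_*/R_n\}$. So along a subsequence each $X_j^n$ converges locally uniformly, either to a continuous path $X_j$ or to infinity. From now on $i,j$ run over the indices of the first kind, which include $1$. We have $|X_i-X_j|\geq\Lambda$ for $i\neq j$.

\step{2}{The limit system} Lemma \ref{ext} applies with $R=R_n/4$ on every interval of length at most $1$ in $s$. By \eqref{E1}, at distance greater than $1/4$ from the initial positions of the centers, the pressure of $u_n$ tends to $0$ in $L^1$. So does the force between that part of $w_n$ and all of $u_n$. In particular, if $\psi$ is supported at distance greater than $1/2$ from the centers, then $\int\psi u_n$ is Lipschitz in $s$ up to $o(1)$. With Lemma \ref{capture} we get, along a subsequence and for every $s\geq0$,
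\[
u_n(s)\rightharpoonup\sum_ja_j\delta_{X_j(s)}+\rho_s\quad\text{vaguely}.
\]
Here $\rho_s$ is a finite nonnegative measure supported at distance at least $1$ from all $X_j(s)$. By \eqref{extra}, either there are at least two points $X_j$, or $\rho_0\neq0$.

For $s>0$ we have $t\geq sR_n^d$, so $R_nt^{-\kappa_2}\to0$. Hence the Barenblatt term in \eqref{wdec} disappears in the vague limit, and the right side of \eqref{E2} tends to $0$. Testing the equation for $w$ with a cutoff around one center, we see from \eqref{E1} and \eqref{E2} that the mass of $w_n$ near it changes by $o(1)$. So along a further subsequence $w_n(s)\rightharpoonup\sum_j\beta_j\delta_{X_j(s)}$ for all $s>0$, with constants $\beta_j\geq c_0$.

We now pass to the limit in the equation for $u$, and in \eqref{mom} with $\psi$ as in Lemma \ref{speed}. On $[0,\infty)$ this gives
\begin{gather*}
\partial_s\rho+\nabla\cdot\Big(\rho\sum_j\beta_j\nabla\K(x-X_j)\Big)=0,\\
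(a_j+\beta_j)\dot X_j=\sum_{i\neq j}(a_j\beta_i+a_i\beta_j)\nabla\K(X_j-X_i)+\beta_j\nabla\K*\rho_s(X_j).
\end{gather*}
The velocity field is bounded and Lipschitz near the support of $\rho_s$. So $\rho_s$ is the image of $\rho_0$ under its flow $\Theta_s$.

\step{3}{Contradiction} We do not know that $\rho_0$ has a finite second moment, so we use
\[
I(s)=\sum_j(a_j+\beta_j)|X_j(s)|^2+\int(|\Theta_s(x)|^2-|x|^2)\,d\rho_0(x).
\]
This is finite because the velocity is $O(|x|^{1-d})$ at infinity. The two equations give $I'=-2(d-2)H$, where
\[
H(s)=\sum_{i\neq j}a_i\beta_j\K(X_i-X_j)+\sum_j\beta_j\,\K*\rho_s(X_j).
\]
Let $\ell(s)=s^{1/d}+\max_j\max_{s'\leq s}|X_j(s')|$. A trajectory starting at $|x|\geq C\ell(s)$ moves by at most $Cs|x|^{1-d}$ up to time $s$. Hence $|x|^2-|\Theta_{s'}(x)|^2\leq C\min\{|x|^2,\ell(s)^2\}$ for $\rho_0$-a.e.\ $x$ and all $s'\leq s$. By dominated convergence the $\rho_0$-integral of this bound is $o(\ell(s)^2)$ as $s\to\infty$. Therefore
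\[
\max_j\max_{s'\leq s}|X_j(s')|^2+\int_0^sH=o(\ell(s)^2).
\]
It follows that $\ell(s)\leq2s^{1/d}$ for large $s$, and $\int_0^sH=o(s^{2/d})$.

On the other hand, the velocity points inward outside any ball about $0$ which contains all $X_j$. So $|\Theta_s(x)|\leq\max\{|x|,\ell(s)\}$. Since there are two points $X_j$ or $\rho_0\neq0$, we get $H(s)\geq c\ell(s)^{2-d}\geq cs^{2/d-1}$ for large $s$. Thus $\int_0^sH\geq cs^{2/d}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $N=0$, then \eqref{wdec} forces $Y=0$. So $i)$ follows from \eqref{wdec}, \eqref{dec} and Lemma \ref{slow}.

Otherwise $N=1$ and $\|U_1^t\|_1\to M_1$ by Theorem \ref{one}, and $\|W_1^t\|_1\to Y$ by \eqref{wdec}. The curve $t\mapsto(u,w)(\cdot+\xi_1(t),t)$ is continuous and precompact for locally uniform convergence. So its limit set is connected, and it consists of elements of $\mathcal S$ with masses $(M_1,Y)$. The parameter $b$ in \eqref{LE} is a continuous function of $(U(0),W(0))$, and $Q(b)$ is constant on the limit set. By Lemma \ref{shoot}, the limit set is a single state $(U,W)$. Then $u(\cdot+\xi_1(t),t)\to U$ in $L^1$ because the masses agree, and $W_1^t\to W$ in $L^1$ by dominated convergence. With \eqref{wdec} this gives $ii)$. The two cases clearly exclude each other.
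\end{proof}

\begin{remark}\label{occurs}\rm
For subcritical ${\bf m}$ in \eqref{H}, both profiles of $w$ can be present. Fix a smooth, compactly supported $g\geq0$ of mass $1$. Since $m_1+m_2>m_1m_2$, we have $\F[k^{m_2}g,k^{m_1}g]<0$ for some large $k$. Let $u_0=k^{m_2}g$ and $w_0=k^{m_1}g+\varepsilon^dg(\varepsilon x)$. For small $\varepsilon$ the energy is still negative. This excludes $N=0$, in which case $\F\to0$, so $Y>0$. For fixed $\lambda$ we also have $\limsup_{\varepsilon\to0}y(\lambda,0)\leq M_2-1$. Taking $\lambda$ and then $\varepsilon$ small in \eqref{lower} gives $Y<M_2$.
\end{remark}

\section{The critical mass}

It remains to exclude infinite time blow up on $L_1$ when $M_2\leq M_{2c}$. We use comparison of mass concentrations, a method developed for one species in \cite{DNR,KY}. Put
\[
y_f(\lambda)=\int(f-\lambda)_+,\qquad k_f(s)=\sup_{|E|=s}\int_Ef .
\]
Then $y_f(\lambda)=\sup_s(k_f(s)-\lambda s)$ and $k_f(s)=\inf_\lambda(y_f(\lambda)+\lambda s)$. Hence $\sup(y_f-y_{\bar f})_+=\sup(k_f-k_{\bar f})_+$, and we write $f\prec\bar f$ if this number is zero.

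\begin{theorem}\label{bdd}
Let ${\bf m}$ be on $L_1$ and $M_2\leq M_{2c}$. Then every global solution is bounded.
\end{theorem}

\begin{proof}
\step{1}{A differential inequality} Let $(f,g,m,h)$ be $(u,w,m_1,h_1)$ or $(w,u,m_2,h_2)$. Let $\bar g$ be a radial nonincreasing function, or $M_{2c}\delta_0$ with $k_{\bar g}\equiv M_{2c}$. Let $\bar f(\cdot,t)$ be radial and nonincreasing with $\|f\|_1\leq\|\bar f\|_1\leq\infty$, and let $y_{\bar f}$ be continuous, and $C^1$ in $\lambda>0$. We call $\bar f$ a barrier for $\bar g$ if, wherever $r>0$ and $\int_{B_r}\bar f<\|f\|_1$, it is $C^2$ with $\partial_r\bar f<0$ and
\begin{equation}\label{barrier}
\int_{B_r}\partial_t\bar f\geq\int_{\partial B_r}\bar f\,\partial_r\big(h(\bar f)-\K*\bar g\big).
\end{equation}

Let $E=y_f-y_{\bar f}$, and suppose that $E(\cdot,t_0)$ has a positive maximum at $\lambda_0>0$. As $y_f$ is convex, $\{f>\lambda_0\}$ has the same measure as the ball $B_r=\{\bar f>\lambda_0\}$. So $0<E=\int_{\{f>\lambda_0\}}f-\int_{B_r}\bar f$, and the barrier conditions hold near $(r,t_0)$. Near $(\lambda_0,t_0)$ let $\beta(\lambda,t)>0$ be the value of $|\nabla\bar f|$ on $\{\bar f=\lambda\}$.

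Apply Lemma \ref{chain} with $\Phi''$ supported near $\lambda_0$. We use $|\nabla f|^2\geq2\beta|\nabla f|-\beta^2$, the coarea formula and the isoperimetric inequality. With $\mathcal P(s)$ the perimeter of a ball of volume $s$, we obtain in distributions
\[
\partial_ty_f\leq m\lambda^{m-1}\big(\beta^2\partial_\lambda^2y_f-2\beta\,\mathcal P(-\partial_\lambda y_f)\big)+\lambda k_g(-\partial_\lambda y_f).
\]
Condition \eqref{barrier} is the reverse inequality for $(\bar f,\bar g)$. The functions $\mathcal P$ and $k_{\bar g}$ are concave and nonnegative, and $r>0$. So near $(\lambda_0,t_0)$,
\begin{equation}\label{max}
\partial_tE\leq m\lambda^{m-1}\beta^2\partial_\lambda^2E+C|\partial_\lambda E|+\lambda\sup(k_g-k_{\bar g})_+ .
\end{equation}
This inequality is uniformly parabolic, and $E$ is continuous and locally Lipschitz in $\lambda$.

On a finite time interval choose $C_0>\sup(u+w)$. Then $E\leq0$ for $\lambda\geq\sup f$, and $\limsup_{\lambda\to0}E\leq0$. If $E\leq0$ initially, a positive supremum of $e^{-C_0t}E$ is therefore attained at a later time and at some $\lambda_0\in(0,C_0)$. If $\sup(k_g-k_{\bar g})_+\leq E(\lambda_0,t_0)$ at that time $t_0$, then \eqref{max} makes $e^{-C_0t}E$ a strict subsolution near its maximum. This contradicts the weak maximum principle. We draw two conclusions.
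\begin{itemize}
\item[(a)] If $\bar u$ is a barrier for $M_{2c}\delta_0$, then $u\prec\bar u$ persists, since $k_w\leq M_{2c}$.
\item[(b)] If $\bar u$ and $\bar w$ are barriers for each other, then $u\prec\bar u$ and $w\prec\bar w$ persist together. Here we use the component with the larger supremum.
\end{itemize}

\step{2}{The density $u$ falls below the singular profile} Let $U_\infty=h_1^{-1}(M_{2c}\K)$. It is locally integrable and has infinite mass. Choose $r_0$ with $\int_{B_{r_0}}2^{-p}U_\infty>M_1$, let $\varepsilon=M_{2c}\K(r_0)/(2r_0^2)$, and put
\[
\bar u=h_1^{-1}\big(M_{2c}\K+a(1-t/T)-\varepsilon|x|^2\big)1_{B_{r_0}},\qquad0\leq t\leq T .
\]
Then $\|\bar u(t)\|_1>M_1$. With $a=h_1(\|u_0\|_\infty)$ we have $u_0\prec\bar u(0)$. On $B_{r_0}$ the function $h_1(\bar u)$ is comparable to $\K$, uniformly in $T$. So for $\bar g=M_{2c}\delta_0$ and $r<r_0$, the left side of \eqref{barrier} is at least $-CT^{-1}r^d\K(r)^p$. The right side is $-2\varepsilon r|\partial B_r|\bar u(r)\leq-cr^d\K(r)^p$. For large $T$, therefore, $\bar u$ is a barrier. By (a), $u(T)\prec\bar u(T)$, and $\bar u(T)<U_\infty$ for $x\neq0$.

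\step{3}{A bounded barrier} Let $(U^\lambda,W^\lambda)$ be the image of the pair $(U_{b_*},W_{b_*})$ of Lemma \ref{line} under \eqref{scale}. These functions are bounded, and they are barriers for each other, with equality in \eqref{barrier}. As $\lambda\to\infty$, the support of $W^\lambda$ shrinks to a point while its mass remains $M_{2c}$. So $w(T)\prec W^\lambda$ for large $\lambda$.

By Newton's theorem $U^\lambda\leq U_\infty$, with equality off that support. Hence $k_{U^\lambda}\to k_{U_\infty}$ uniformly. Choose $s_0>0$ with $k_{U_\infty}(s_0)>s_0\|u(T)\|_\infty$. For large $\lambda$, concavity gives $k_{U^\lambda}\geq k_{u(T)}$ on $[0,s_0]$. On $[s_0,\infty)$ the difference $k_{U_\infty}-k_{u(T)}$ has a positive lower bound by Step 2. So $u(T)\prec U^\lambda$ for large $\lambda$.

By (b), $u(t)\prec U^\lambda$ and $w(t)\prec W^\lambda$ for all $t\geq T$. In particular $u(t)\leq U^\lambda(0)$ and $w(t)\leq W^\lambda(0)$.
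\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $M_2^*=\mu_2(b^*)$. On $L_1$ the scaling \eqref{scale} fixes $\|W\|_1$ and changes $\|U\|_1$ by an arbitrary factor. So $i)$ follows from Lemmas \ref{radial}, \ref{shoot} and \ref{line}. Part $iii)$ follows from $i)$ and Theorem \ref{T1}. If $M_2\leq M_{2c}$, a global solution is bounded by Theorem \ref{bdd}, and $i)$ excludes the second case of Theorem \ref{T1}. This proves $ii)$.
\end{proof}

\end{document}
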